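\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_{q_0}}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Witt}{Witt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Equidistribution of Witt vector twists]{Equidistribution of twists by Witt vector characters without the classification of finite simple groups}
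\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin proved that the $L$-functions of several fixed Galois representations of $\mathbb F_q(x)$, twisted by a varying Dirichlet character modulo $\infty^{d+1}$, are jointly equidistributed as $q\to\infty$ if $d\geq 4$. His proof rests on the eighth moment theorem of Guralnick and Tiep, and hence on the classification of finite simple groups. We give a short proof from the fourth moment and an elementary $p$-adic estimate. It also covers $d=3$ in every characteristic other than $2$ and $5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The main theorem of \cite{sawin} has three forms, for automorphic representations, for Galois representations, and for sheaves. We state all three, with a slightly weaker hypothesis on the conductor. We then describe the new proof and what it owes to earlier work.

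Fix a finite field $\FF_{q_0}$ of characteristic $p$ and an integer $d\geq1$. Throughout, $q=q_0^n$ runs over the powers of $q_0$, and implied constants do not depend on $q$. Put
\[ W_{d,q}=(\FF_q[t]/t^{d+1})^\times/\FF_q^\times .\]
With $t=x^{-1}$, the characters $\Lambda$ of this group are the ray class characters of $\FF_q(x)$ modulo $\infty^{d+1}$ that are trivial on the prime $(x)$. Each gives a Galois character, and a rank one lisse sheaf $\cL_\Lambda$ on $\Aff^1_{\FF_q}$; see \S\ref{ss-cft}. The hypothesis on the conductor will be
\begin{equation}\label{range}\tag{$*$}
d\geq 4,\qquad\text{or}\qquad d=3\text{ and }p\notin\{2,5\}.
\end{equation}

If $f$ is a continuous class function on $\prod_{i=1}^rU(N_i)$, write $\langle f\rangle(c_1,\dots,c_r)$ for its mean over the coset of $\prod_i SU(N_i)$ on which the determinants are $c_1,\dots,c_r$. Suppose that we have sets $S_q$ of characters of $W_{d,q}$, and conjugacy classes $\varphi_{\Lambda,i}$ in $U(N_i)$ for $\Lambda\in S_q$. We call these classes \emph{equidistributed relative to their determinants} if, for every such $f$,
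\begin{equation}\label{equi}
\lim_{q\to\infty}\frac1{|S_q|}\sum_{\Lambda\in S_q}\Bigl(f(\varphi_{\Lambda,1},\dots,\varphi_{\Lambda,r})-\langle f\rangle(\det\varphi_{\Lambda,1},\dots,\det\varphi_{\Lambda,r})\Bigr)=0.
\end{equation}

The automorphic form of the theorem comes first.

\begin{theorem}\label{main-automorphic}
For $1\leq i\leq r$, let $\pi_i$ be a cuspidal automorphic representation of $GL_{m_i}$ over $\FF_{q_0}(x)$ whose central character has finite order. Suppose that $\pi_i\otimes\alpha^{\deg\circ\det}\cong\pi_k$, with $\alpha\in\mathbb C^\times$, holds only when $i=k$ and $\alpha=1$. Write $\pi_{i,q}$ for the base change of $\pi_i$ to $\FF_q(x)$.

There are integers $N_i\geq0$, sets $S_q$ of $(1-O(1/q))q^d$ characters of $W_{d,q}$, and conjugacy classes $\varphi_{\Lambda,i}$ in $U(N_i)$ such that
\[ L(\pi_{i,q}\otimes\Lambda,s)=\det(1-q^{1/2-s}\varphi_{\Lambda,i})\qquad(\Lambda\in S_q).\]
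Under \eqref{range}, these classes are equidistributed relative to their determinants.
\end{theorem}

For the other two forms, fix a prime $\ell\neq p$ and an embedding $\iota:\Ql\to\mathbb C$. We regard $\ell$-adic numbers as complex numbers through $\iota$, and all weights are $\iota$-weights. Galois representations are continuous and unramified at almost all places.

\begin{theorem}\label{main-arithmetic}
For $1\leq i\leq r$, let $\rho_i$ be an $\ell$-adic representation of $\Gal(\FF_{q_0}(x))$, pure of weight $w_i$. Suppose that the restrictions of the $\rho_i$ to $\Gal(\Fbar(x))$ are irreducible and pairwise non-isomorphic.

There are integers $N_i\geq 0$, sets $S_q$ of $(1-O(1/q))q^d$ characters of $W_{d,q}$, and conjugacy classes $\varphi_{\Lambda,i}$ in $U(N_i)$ such that
\[ L(\FF_q(x),\rho_i\otimes\Lambda,s)=\det(1-q^{(w_i+1)/2-s}\varphi_{\Lambda,i})\qquad(\Lambda\in S_q).\]
Under \eqref{range}, these classes are equidistributed relative to their determinants.
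\end{theorem}

In the form for sheaves, $j$ denotes the inclusion $\Aff^1\to\mathbb P^1$.

\begin{theorem}\label{main-geometric}
For $1\leq i\leq r$, let $\cF_i$ be a middle extension $\Ql$-sheaf on $\Aff^1_{\FF_{q_0}}$, pure of weight $w_i$. Suppose that the $\cF_i$ are geometrically irreducible and pairwise geometrically non-isomorphic.

There are integers $N_i\geq0$ and sets $S_q$ of $(1-O(1/q))q^d$ characters of $W_{d,q}$ with the following properties. For $\Lambda\in S_q$ we have $j_!(\cF_i\otimes\cL_\Lambda)=j_*(\cF_i\otimes\cL_\Lambda)$, and $H^*_c(\Aff^1_{\Fbar},\cF_i\otimes\cL_\Lambda)$ is concentrated in degree $1$, where it has dimension $N_i$ and is pure of weight $w_i+1$.

Let $\varphi_{\Lambda,i}$ be the class in $U(N_i)$ whose eigenvalues are those of $q^{-(w_i+1)/2}\Frob_q$ on this space. Under \eqref{range}, these classes are equidistributed relative to their determinants.
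\end{theorem}

For $d\geq4$ these are Theorems 1.1--1.3 of \cite{sawin}. The case of the constant sheaf is due to Katz, in the range \eqref{range} \cite[Theorem 5.1]{wvqkr}.

The heart of the matter is that a certain monodromy group contains $\prod_iSL_{N_i}$. For $r=1$, the fourth moment and Larsen's alternative \cite{larsen} show that the group contains $SL_N$ or is finite. To exclude finite groups, Sawin follows Katz in computing the eighth moment and applying \cite[Theorem 1.4]{gt}, which depends on the classification of finite simple groups. We know of no earlier proof of these theorems that avoids this step.

We exclude finite groups as follows. Let $F$ be the normalized trace function of the sheaf. Up to a constant twist, finite monodromy would make all the sums $\sum_xF(x)\Lambda(1-xt)$ divisible by $q^{1/2}$. But for an arbitrary function $F$ on $\FF_q$, one of these sums gains at most a factor $q^{4/9}$ in divisibility over $F$ itself (Lemma \ref{valuation}). So $F$ would be divisible by a positive power of $q$, which purity forbids. The lemma is proved by writing exponents in base $p$.

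Besides the Guralnick--Tiep theorem and the higher moments, several other steps of \cite{sawin} are no longer needed. We use no lower bound for $N_i$ and no description of the lisse locus, so there are no Swan conductors, no Euler characteristic formula, and no appeal to Deligne's semicontinuity theorem. The case $\cF_i=\cL_\Lambda$ is not referred back to Katz's theorem. A single Lie algebra argument gives both large monodromy and independence, without the Goursat--Kolchin--Ribet criterion. We do use two standard facts not cited there: Artin's vanishing theorem, and the finiteness of geometric monodromy in rank one. We do not recover Sawin's explicit formulas for $S_q$ and $N_i$, which are not part of the statements above.

The sheaf $\cG$ of Section \ref{s-sheaf}, the moment identity of Lemma \ref{moment}, and the routine deductions in Sections \ref{s-reduction} and \ref{s-final} come from \cite{wvqkr,sawin}, and we include their proofs. Forey, Fres\'an and Kowalski \cite{ffk} treat such moment identities for Sidon sets in general commutative groups. Corollary \ref{big} is Larsen's argument applied to several representations at once. Lemma \ref{boundary} is an instance of Katz's observation on sheaves of perverse origin \cite{semicont}. Testing finite monodromy by integrality of traces is also an idea of Katz \cite[\S8.14]{esde}. For explicit exponential sums it leads, through Stickelberger's theorem, to inequalities between digit sums, as in \cite{rojas}. The least valuation in an explicit family is studied by digit sums in \cite{msck,blache,klls}, and the constant $\lceil(p-1)/3\rceil/(p-1)$ used below already occurs in \cite{klls} for binomials. What we add is a bound of this kind for an arbitrary coefficient function, which lets the integrality test apply to a sheaf whose traces are unknown.

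\section{Preliminaries}

\subsection{Class field theory}\label{ss-cft}

We represent elements of $W_{d,q}$ by polynomials $u=1+u_1t+\dots+u_dt^d$. The Artin map gives a homomorphism $\pi_1(\Aff^1_{\FF_q})\to W_{d,q}$ taking the Frobenius of the prime with monic generator $g$ to $t^{\deg g}g(1/t)$. It maps the inertia group $I_\infty$ onto $W_{d,q}$, since the local units $\FF_q[[t]]^\times$ surject onto that group. Composing with $\Lambda$ defines $\cL_\Lambda$. Thus distinct characters $\Lambda$ remain distinct on $I_\infty$, and the trace of Frobenius on $\cL_\Lambda$ at a point $x$ of an extension $\FF_{q'}$ is
\begin{equation}\label{norm}
\Lambda\bigl(N_{\FF_{q'}/\FF_q}(1-xt)\bigr).
\end{equation}
Frobenius always means geometric Frobenius. The opposite normalization of the Artin map exchanges $\Lambda$ and $\Lambda^{-1}$, which does not affect the theorems.

\subsection{Moment and valuation calculations}

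No sheaves occur in this subsection. For any function $F:\FF_q\to\mathbb C$, put
\[ \widehat F(\Lambda)=\sum_{x\in\FF_q}F(x)\Lambda(1-xt).\]

\begin{lemma}\label{moment}
If $d\geq2$, then for all $F_1,F_2:\FF_q\to\mathbb C$,
\[ \frac1{q^d}\sum_\Lambda|\widehat F_1(\Lambda)\widehat F_2(\Lambda)|^2=\sum_x|F_1|^2\sum_x|F_2|^2+\Bigl|\sum_xF_1\overline{F_2}\Bigr|^2-\sum_x|F_1F_2|^2 .\]
\end{lemma}

\begin{proof}
By orthogonality, the left side is the sum of $F_1(x_1)F_2(x_2)\overline{F_1(y_1)F_2(y_2)}$ over the solutions of
\[(1-x_1t)(1-x_2t)\equiv(1-y_1t)(1-y_2t)\pmod{t^{d+1}}.\]
As $d\geq2$, this is an equality of polynomials, so $(y_1,y_2)$ is $(x_1,x_2)$ or $(x_2,x_1)$. These two cases give the first two terms, and the third corrects for their overlap.
\end{proof}

By a \emph{$p$-adic valuation} we mean a valuation $v:\mathbb C\to\mathbb R\cup\{\infty\}$ with $v(p)=1$. These exist because $\mathbb C\cong\overline{\mathbb Q}_p$ as fields. If $v$ is one, so is $z\mapsto v(\bar z)$.

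\begin{lemma}\label{valuation}
Assume \eqref{range}, and let $v$ be a $p$-adic valuation. For every nonzero function $F:\FF_q\to\mathbb C$ there is a character $\Lambda$ of $W_{d,q}$ with
\[ v(\widehat F(\Lambda))\leq\min_xv(F(x))+\tfrac49\,v(q).\]
\end{lemma}

\begin{proof}
Choose $b$ and $s$ from the table below, and put $h=\lceil(p-1)/b\rceil$ and $\delta=h/(p^s(p-1))$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
p&2&3&5&\geq7\\ \hline
(b,s)&(1,2)&(1,1)&(4,0)&(3,0)\\
\delta&\frac14&\frac13&\frac14&\leq\frac{p+1}{3(p-1)}
\end{array}
\]
In each case $\delta\leq4/9$, and $bp^s\leq d$ by \eqref{range}. Let $\zeta$ be a primitive $p^{s+1}$-th root of unity, so that $v(\zeta-1)=1/(p^s(p-1))$. Write $q=p^e$ and $\Tr=\Tr_{\FF_q/\FF_p}$. Embed $\FF_q$ in the residue field $\kappa$ of $v$, which is algebraically closed. Call a function $\FF_q\to\kappa$ \emph{basic} if it has the form $x\mapsto\Tr(ax^i)$ with $a\in\FF_q$ and $1\leq i\leq b$.

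\emph{Step 1. Every basic function is the reduction of
\[ D_\Lambda(x)=\frac{\Lambda(1-xt)-1}{\zeta-1}\]
for some character $\Lambda$ whose values are powers of $\zeta$.}

For $u\in W_{d,q}$, let $c_i(u)$ be the coefficient of $t^i$ in $-tu'/u$, and put $\lambda(u)=\Tr(ac_i(u))$. Then $\lambda:W_{d,q}\to\FF_p$ is a homomorphism, and $\lambda(1-xt)=\Tr(ax^i)$. If $u^{p^s}=1$, then $u_1=\dots=u_b=0$ because $bp^s\leq d$, and so $\lambda(u)=0$. Hence $u^{p^s}\mapsto\zeta^{p^s\lambda(u)}$ is a well-defined character of the subgroup of $p^s$-th powers. Extend it to a character $\Lambda$ of $W_{d,q}$. Then $\Lambda(u)=\zeta^c$ for an integer $c\geq 1$ with $c\equiv\lambda(u)\pmod p$, and $(\zeta^c-1)/(\zeta-1)=1+\zeta+\dots+\zeta^{c-1}$ reduces to $c$.

\emph{Step 2. The products of at most $eh$ basic functions, including the empty product, span the $\kappa$-vector space of all functions $\FF_q\to\kappa$.}

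We have $\Tr(ax^i)=\sum_{k=0}^{e-1}a^{p^k}x^{ip^k}$, and the maps $a\mapsto a^{p^k}$ are linearly independent over $\kappa$. So each $x^{ip^k}$ with $1\leq i\leq b$ and $0\leq k<e$ is a linear combination of basic functions. An integer $0\leq M<q$ has $e$ digits in base $p$, and each digit is a sum of at most $h$ integers from $\{1,\dots,b\}$. Thus $x^M$ is a product of at most $eh$ of the functions $x^{ip^k}$. The monomials $x^M$ span all functions.

\emph{Step 3.} Rescale $F$ so that $\min_xv(F(x))=0$. Its reduction is nonzero, so it is not orthogonal to every function $\FF_q\to\kappa$. By Steps 1 and 2 there are characters $\Lambda_1,\dots,\Lambda_k$, with $0\leq k\leq eh$, such that $\sum_xF(x)D_{\Lambda_1}(x)\cdots D_{\Lambda_k}(x)$ has valuation $0$. Multiplying by $(\zeta-1)^k$ and expanding the product, we find that
\[ \sum_{J\subseteq\{1,\dots,k\}}(-1)^{k-|J|}\,\widehat F\Bigl(\prod_{\nu\in J}\Lambda_\nu\Bigr)\]
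has valuation $k\,v(\zeta-1)\leq e\delta\leq\frac49v(q)$. At least one of its terms obeys the same bound.
\end{proof}

\subsection{Geometric preliminaries}

We use the trace formula, proper base change, Poincar\'e duality, and the following results of Deligne \cite{weilii} on varieties over a finite field.

\begin{enumerate}
\item[(D1)] If a sheaf has weights $\leq w$, then its $H^k_c$ has weights $\leq w+k$ (3.3.4 and 3.3.10).
\item[(D2)] Suppose a middle extension sheaf on a smooth curve is pure of weight $w$ where it is lisse. Then all its stalks have weights $\leq w$, and if the curve is projective its $H^1$ is pure of weight $w+1$ (1.8.1 and 3.2.3).
\item[(D3)] A pure lisse sheaf on a smooth variety is geometrically semisimple (3.4.1(iii)).
\item[(D4)] A rank one lisse sheaf on a smooth geometrically connected variety has finite geometric monodromy (1.3.4).
\end{enumerate}

If $\mathcal A$ is pure of weight $w$, its \emph{normalized trace function} on $\FF_q$-points is $t_{\mathcal A}(x)=q^{-w/2}\tr(\Frob_q,\mathcal A_x)$.

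\begin{lemma}\label{orth}
Let $\mathcal A,\mathcal B$ be pure lisse sheaves on a smooth geometrically connected variety $X$ over $\FF_{q_0}$. Let $h$ be the dimension of the space of geometric homomorphisms $\mathcal A\to\mathcal B$, and put
\[ c_q=q^{-\dim X}\sum_{x\in X(\FF_q)}t_{\mathcal A}(x)\overline{t_{\mathcal B}(x)}.\]
Then $\limsup_q|c_q|=h$. If $\mathcal A=\mathcal B$ is geometrically irreducible, then $c_q\to1$.
\end{lemma}

\begin{proof}
By purity, $\overline{t_{\mathcal B}}=t_{\mathcal B^\vee}$. Up to a Tate twist, the top compactly supported cohomology of $\mathcal A\otimes\mathcal B^\vee$ is dual to the space of geometric homomorphisms. So the trace formula and (D1) give
\[c_q=\gamma_1^n+\dots+\gamma_h^n+O(q^{-1/2}),\]
where the $\gamma_\nu$ are the normalized Frobenius eigenvalues on that cohomology group and have absolute value $1$. There are arbitrarily large $n$ for which all $\gamma_\nu^n$ are as close to $1$ as we like. In the last case $h=1$, and $\gamma_1=1$ because Frobenius fixes the identity map.
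\end{proof}

From now on, $\cF$ is a geometrically irreducible middle extension sheaf on $\Aff^1_{\FF_{q_0}}$ of generic rank $m\geq1$, pure of weight $w$. We write $F=t_{\cF}$, so that $|F|\leq m$ by (D2), and
\[ H^k_c(\Lambda)=H^k_c(\Aff^1_{\Fbar},\cF\otimes\cL_\Lambda).\]
Call $\Lambda$ \emph{exceptional} for $\cF$ if $\cF\otimes\cL_\Lambda$ has nonzero $I_\infty$-invariants.

\begin{lemma}\label{exceptional}
\begin{enumerate}
\item For each $q$, at most $m$ characters are exceptional.
\item We always have $H^0_c(\Lambda)=0$. If $H^2_c(\Lambda)\neq0$, then $\cF\otimes\cL_\Lambda$ is geometrically constant of rank one.
\item If $\Lambda$ is not exceptional, then $j_!(\cF\otimes\cL_\Lambda)=j_*(\cF\otimes\cL_\Lambda)$, the group $H^2_c(\Lambda)$ vanishes, and $H^1_c(\Lambda)$ is pure of weight $w+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverses of the exceptional characters are distinct characters of $I_\infty$ contained in one representation of dimension $m$. This gives (1). A middle extension has no sections with finite support, so $H^0_c(\Lambda)=0$. Up to a twist, $H^2_c(\Lambda)$ is the space of coinvariants of an irreducible representation of the geometric fundamental group, so it vanishes unless that representation is trivial. This gives (2). In (3), the first assertion restates the definition, the second follows from (2), and the third follows from the first and (D2).
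\end{proof}

\section{Reduction to the statement for sheaves}\label{s-reduction}

In this section we take Theorem \ref{main-geometric} as known.

\begin{proof}[Proof of Theorem \ref{main-arithmetic}]
The middle extension sheaves $\cF_i$ on $\Aff^1$ attached to the $\rho_i$ satisfy the hypotheses of Theorem \ref{main-geometric}. The $L$-function of $\rho_i\otimes\Lambda$ is that of the sheaf $j_*(\cF_i\otimes\cL_\Lambda)$ on $\mathbb P^1_{\FF_q}$. For $\Lambda\in S_q$ we may replace $j_*$ by $j_!$, and only $H^1_c$ is nonzero. The trace formula therefore identifies the $L$-function with $\det(1-q^{(w_i+1)/2-s}\varphi_{\Lambda,i})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-automorphic}]
Take $\iota$ to be an isomorphism. Lafforgue \cite[Th\'eor\`emes VI.9 and VII.6]{lafforgue} gives a bijection between cuspidal representations with central character of finite order and irreducible Galois representations with determinant of finite order. The latter are pure of weight $0$. The bijection respects $L$-functions and twists by characters of finite order, and base change corresponds to restriction. So it is enough to show that the representations $\rho_i$ attached to the $\pi_i$ are geometrically irreducible and geometrically distinct.

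Let $E_{ik}$ be the space of geometric homomorphisms $\rho_i\to\rho_k$. A Frobenius eigenvector in $E_{ik}$ with eigenvalue $\alpha$ is an isomorphism $\rho_i\otimes\alpha^{\deg}\cong\rho_k$. Taking determinants shows that $\alpha$ is a root of unity, and then the hypothesis gives $i=k$ and $\alpha=1$. Hence $E_{ik}=0$ for $i\neq k$, and Frobenius is unipotent on $E_{ii}$. It is also semisimple there, because $E_{ii}$ is a subrepresentation of the semisimple representation $\rho_i^\vee\otimes\rho_i$. So it acts trivially, and $E_{ii}=\Ql$ by Schur's lemma. By Clifford's theorem $\rho_i$ is geometrically semisimple, so it is geometrically irreducible.
\end{proof}

\section{Sheaf construction}\label{s-sheaf}

We first put the characters into an algebraic family, as in \cite[Section 4]{wvqkr}.

\begin{lemma}\label{universal}
There are a rank one lisse sheaf $\cL$ on $\Aff^1\times\Aff^d$ over $\FF_p$ and, for each $q$, a bijection $y\mapsto\Lambda_y$ from $\Aff^d(\FF_q)$ to the characters of $W_{d,q}$, such that $\cL$ restricts to $\cL_{\Lambda_y}$ on $\Aff^1\times\{y\}$.
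\end{lemma}

\begin{proof}
The Artin--Hasse exponential gives an isomorphism $\theta$, defined over $\FF_p$, from the algebraic group of truncated series $1+u_1t+\dots+u_dt^d$ to the additive group of a product of truncated Witt rings
\[ P=\prod_{k\leq d,\ p\nmid k}\Witt_{e_k},\]
where $e_k$ is the least integer with $kp^{e_k}>d$ \cite[Chapter V, no.~16]{serre}. As a variety, $P$ is $\Aff^d$. Choose a character $\psi$ of $P(\FF_p)=\prod_k\mathbb Z/p^{e_k}$ that is faithful on each factor. Since $\Witt_e(\FF_q)$ is finite \'etale over $\mathbb Z/p^e$, its trace form is perfect. Hence
\[ \Lambda_y(u)=\psi\bigl(\Tr_{\FF_q/\FF_p}(y\,\theta(u))\bigr),\qquad y\in P(\FF_q),\]
lists each character of $W_{d,q}$ once.

The Lang isogeny of $P$ gives a rank one lisse sheaf on $P$ with trace function $\psi\circ\Tr$. Let $\cL$ be its pullback under $(x,y)\mapsto y\,\theta(1-xt)$. For $y\in P(\FF_q)$ and $x$ in an extension $\FF_{q'}$, transitivity of the trace shows that the trace of Frobenius on $\cL$ at $(x,y)$ is \eqref{norm} with $\Lambda=\Lambda_y$. The Chebotarev density theorem gives the required isomorphism.
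\end{proof}

Let $pr_1,pr_2$ be the projections of $\Aff^1\times\Aff^d$, and define a constructible sheaf on $\Aff^d_{\FF_{q_0}}$ by
\[ \cG=R^1pr_{2!}(pr_1^*\cF\otimes\cL).\]
By proper base change, its stalk at $y\in\Aff^d(\FF_q)$ is $H^1_c(\Lambda_y)$. The trace formula gives
\begin{equation}\label{trace}
\widehat F(\Lambda_y)=-q^{-w/2}\tr(\Frob_q,\cG_y)\qquad\text{if }H^2_c(\Lambda_y)=0 .
\end{equation}
The stalks of $\cG$ have bounded dimension, so Lemma \ref{exceptional}(3) gives
\begin{equation}\label{weil}
\widehat F(\Lambda)=O(q^{1/2})\qquad\text{if $\Lambda$ is not exceptional.}
\end{equation}

Whether $\Lambda_y$ is exceptional depends only on the geometric point $y$. By Lemma \ref{exceptional}(1) there are at most $m$ such points in $\Aff^d(\Fbar)$. Let $U\subseteq\Aff^d_{\FF_{q_0}}$ be any dense open set that avoids them and on which $\cG$ is lisse. Then $\cG|_U$ is pure of weight $w+1$, with normalized trace function $-q^{-1/2}\widehat F(\Lambda_y)$. Let $V$ be the corresponding representation of $\pi_1(U)$. We say that an element of $\pi_1(U)$ has \emph{degree} $n$ if it maps to $\Frob_{q_0}^n$ in $\Gal(\Fbar/\FF_{q_0})$.

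The character supplied by Lemma \ref{valuation} may lie outside $U$. The next lemma shows that $V$ controls those characters too.

\begin{lemma}\label{boundary}
Let $y\in\Aff^d(\FF_q)$, where $q=q_0^n$. There is an element $\sigma\in\pi_1(U)$ of degree $n$ such that every eigenvalue of $\Frob_q$ on $\cG_y$ is an eigenvalue of $\sigma$ on $V$.
\end{lemma}

\begin{proof}
Let $\eta:U\to\Aff^d$ be the inclusion, and let $\mathcal N$ be the kernel of $\cG\to\eta_*\eta^*\cG$. We first show that $\mathcal N=0$. Since $\cF[1]$ is perverse, so is $(pr_1^*\cF\otimes\cL)[d+1]$. Artin's vanishing theorem says that $Rf_!$ preserves ${}^pD^{\geq0}$ when $f$ is affine \cite[Corollaire 4.1.2]{bbd}. Hence
\[ K=Rpr_{2!}(pr_1^*\cF\otimes\cL)[d+1]\in{}^pD^{\geq0}.\]
All the groups $H^0_c(\Lambda)$ vanish, so $K$ has no ordinary cohomology below degree $-d$, and $\mathcal H^{-d}(K)=\cG$. The support of $\mathcal N$ has dimension at most $d-1$, so $\mathcal N[d]\in{}^pD^{\leq-1}$. The composite $\mathcal N[d]\to\cG[d]\to K$ is therefore zero. On $\mathcal H^{-d}$ it is the inclusion of $\mathcal N$ in $\cG$, so $\mathcal N=0$.

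Thus $\cG_y$ embeds in $(\eta_*\eta^*\cG)_y$. Let $U^h$ and $U^{sh}$ be the preimages of $U$ in the henselization and the strict henselization of $\Aff^d_{\FF_q}$ at $y$. Both are nonempty and connected, because $\Aff^d$ is normal. So $(\eta_*\eta^*\cG)_y$ is the space of $\pi_1(U^{sh})$-invariants in $V$, and $\Frob_q$ acts on it through any of its lifts under the surjection $\pi_1(U^h)\to\Gal(\Fbar/\FF_q)$. Take $\sigma$ to be the image in $\pi_1(U)$ of such a lift.
\end{proof}

\section{Monodromy calculation}

Let $\cF_1,\dots,\cF_r$ be as in Theorem \ref{main-geometric}. Apply Section \ref{s-sheaf} to each of them, with a common open set $U$, to obtain $F_i$, $\cG_i$ and $V_i$. Let $G\subseteq\prod_iGL(V_i)$ be the Zariski closure of the image of $\pi_1(U_{\Fbar})$. We assume \eqref{range} throughout this section.

\begin{lemma}\label{adjoint}
The representations $\mathfrak{sl}(V_1),\dots,\mathfrak{sl}(V_r)$ of $G$ are irreducible and pairwise non-isomorphic, and $\End_G(V_i)=\Ql$.
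\end{lemma}

\begin{proof}
Lemma \ref{orth}, applied on a dense open subset of $\Aff^1$ where all the $\cF_i$ are lisse, gives $q^{-1}\sum_xF_i\overline{F_k}\to\delta_{ik}$. The $F_i$ are bounded, so Lemma \ref{moment} yields
\[ q^{-d-2}\sum_{y\in\Aff^d(\FF_q)}|\widehat F_i(\Lambda_y)\widehat F_k(\Lambda_y)|^2\longrightarrow1+\delta_{ik}.\]
There are $O(q^{d-1})$ points outside $U$. By \eqref{weil}, each contributes $O(q^2)$ to the sum, apart from $O(1)$ exceptional points, which contribute $O(q^4)$. As $d\geq3$, the limit is the same if we sum only over $U(\FF_q)$. On $U$, the normalized trace function of $\End(\cG_i)$ is $q^{-1}|\widehat F_i(\Lambda_y)|^2$. So Lemma \ref{orth} gives
\[ \dim\Hom_G(\End V_i,\End V_k)=1+\delta_{ik}.\]
In particular $V_i\neq0$, and $\End V_i=\Ql\oplus\mathfrak{sl}(V_i)$. These representations are semisimple by (D3). With $a_i=\dim\mathfrak{sl}(V_i)^G$, we obtain
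\[ a_i+a_k+\dim\Hom_G(\mathfrak{sl}(V_i),\mathfrak{sl}(V_k))=\delta_{ik}.\]
Taking $i=k$ shows that $a_i=0$, and all the assertions follow.
\end{proof}

\begin{prop}\label{infinite}
For each $i$, the image of $G$ in $GL(V_i)$ is infinite.
\end{prop}

\begin{proof}
Drop the index $i$, and suppose that $\pi_1(U_{\Fbar})$ has finite image $\Gamma$ in $GL(V)$. Let $A\in GL(V)$ be the image of an element of degree $1$. It normalizes $\Gamma$, so some power $A^k$ with $k\geq1$ centralizes $\Gamma$. By Lemma \ref{adjoint}, $A^k$ is a scalar, say $\alpha^k$. Then $\Gamma$ and $\alpha^{-1}A$ generate a finite group. Hence every eigenvalue on $V$ of an element of degree $n$ is $\alpha^n$ times a root of unity.

Put $\beta=q_0^{-w/2}\alpha\in\mathbb C$. Since $\cG|_U$ is pure of weight $w+1$, we have $\beta\bar\beta=q_0$. By Lemma \ref{boundary} and \eqref{trace},
\begin{equation}\label{divisible}
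\widehat F(\Lambda)/\beta^n\text{ is a sum of roots of unity whenever }H^2_c(\Lambda)=0 .
\end{equation}

We claim that, for every $p$-adic valuation $v$, every $q=q_0^n$ and every $x\in\FF_q$,
\begin{equation}\label{lower}
v(F(x))\geq n\,v(\beta)-\tfrac49v(q).
\end{equation}
We may assume that $F$ is not identically zero on $\FF_q$. Take $\Lambda$ as in Lemma \ref{valuation}. If $H^2_c(\Lambda)$ were nonzero, then $F(x)\Lambda(1-xt)$ would be independent of $x$ by Lemma \ref{exceptional}(2). This would give $v(\widehat F(\Lambda))=\min_xv(F(x))+v(q)$, contrary to the choice of $\Lambda$. So \eqref{divisible} applies, and
\[ n\,v(\beta)\leq v(\widehat F(\Lambda))\leq\min_xv(F(x))+\tfrac49v(q),\]
which is the claim.

Fix $v$, and add the inequalities \eqref{lower} for $v$ and for $z\mapsto v(\bar z)$. Since $\beta\bar\beta=q_0$, the result is
\begin{equation}\label{small}
v(|F(x)|^2)\geq\tfrac19v(q)\qquad\text{for all $q$ and all }x\in\FF_q.
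\end{equation}

Now fix a point $x$, over some extension $\FF_{q_1}$ of $\FF_{q_0}$, at which $\cF$ is lisse. Let $\gamma_1,\dots,\gamma_m$ be the normalized Frobenius eigenvalues at $x$; they have absolute value $1$. When $x$ is viewed as a point over $\FF_{q_1^k}$, the value of $|F(x)|^2$ is
\[ z_k=\sum_{a,b=1}^m(\gamma_a/\gamma_b)^k .\]
By \eqref{small}, $v(z_k)\to\infty$. Choose a complex polynomial $\sum_\nu Q_\nu T^\nu$ that takes the value $1$ at $T=1$ and vanishes at every ratio $\gamma_a/\gamma_b\neq1$. Then, for all $k\geq 1$,
\[ \sum_\nu Q_\nu z_{k+\nu}=\#\{(a,b):\gamma_a=\gamma_b\}.\]
The right side is a fixed positive integer, while the valuation of the left side tends to infinity with $k$. This is a contradiction.
\end{proof}

\begin{cor}\label{big}
The identity component of $G$ is $\prod_{i=1}^rSL(V_i)$.
\end{cor}

\begin{proof}
Applying (D4) to the determinants of the $\cG_i|_U$ shows that $\Lie G\subseteq\bigoplus_i\mathfrak{sl}(V_i)$. This subspace is stable under $G$, so by Lemma \ref{adjoint} it is the sum of some of the $\mathfrak{sl}(V_i)$. If the $i$th summand were missing, the image of $G$ in $GL(V_i)$ would have zero Lie algebra and so be finite. Proposition \ref{infinite} excludes this.
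\end{proof}

\section{Proof of the main theorem for sheaves}\label{s-final}

\begin{proof}[Proof of Theorem \ref{main-geometric}]
For any $d\geq1$, take $\cG_i$, $V_i$ and a common open set $U$ from Section \ref{s-sheaf}. Put $N_i=\dim V_i$ and $S_q=\{\Lambda_y:y\in U(\FF_q)\}$. The complement of $U$ lies in a hypersurface, so $|S_q|=(1-O(1/q))q^d$. No character in $S_q$ is exceptional for any $\cF_i$. The assertions about $j_!$ and about cohomology therefore follow from Lemma \ref{exceptional} and the description of the stalks of $\cG_i$.

Now assume \eqref{range}. The rest is Deligne's equidistribution argument. The average in \eqref{equi} is linear in $f$ and bounded by $2\sup|f|$. By the Peter--Weyl theorem, we may assume that $f$ is the character of an irreducible algebraic representation $R$ of $\prod_iGL_{N_i}$. If $\dim R=1$, then $f$ is a function of the determinants, and every term in \eqref{equi} is zero.

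Suppose that $\dim R>1$. The center of $\prod_iGL_{N_i}$ acts on $R$ by a character $(z_i)\mapsto\prod_iz_i^{e_i}$, so $R$ remains irreducible on $\prod_iSL_{N_i}$ and has no invariants under that group. Hence $\langle f\rangle=0$. Composing $R$ with $\pi_1(U)\to\prod_iGL(V_i)$ gives a lisse sheaf $\mathcal R$ on $U$. It is pure of weight $\sum_ie_i(w_i+1)$, and
\[ t_{\mathcal R}(y)=f(\varphi_{\Lambda_y,1},\dots,\varphi_{\Lambda_y,r}).\]
By Corollary \ref{big}, there is no nonzero geometric homomorphism $\mathcal R\to\Ql$. Lemma \ref{orth} now gives $q^{-d}\sum_{y\in U(\FF_q)}t_{\mathcal R}(y)\to0$, which proves \eqref{equi}.
\end{proof}

\end{document}
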